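\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{subsection}

\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Cogen}{\operatorname{Cogen}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Tilting classes of finite type via directed unions]{Tilting and cotilting classes from objects of finite type: a proof by directed unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo, Odaba\c{s}\i, Parra and P\'erez determined when the Ext-orthogonal of a class of objects of type $\FP_n$ in a Grothendieck category is a torsion class, and showed that it is then $1$-tilting if its left orthogonal contains a generator. We give a short, self-contained proof of this theorem in its full generality. One observation about directed unions replaces the purity argument and the transfinite small object argument, and the tilting object comes from a countable chain of pullbacks. Its character module then yields their second main theorem, on $\FP_n$-flat objects and cotilting classes.
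\end{abstract}

\maketitle

\section*{Introduction}

Ext-orthogonals of finitely presented objects are a natural source of torsion classes. The divisible abelian groups arise in this way, as do the FP-injective modules over a semi-hereditary ring. Bravo, Odaba\c{s}\i, Parra and P\'erez \cite{BOPP} studied this phenomenon in an arbitrary Grothendieck category $\cG$, extending results of \cite{BPa} on modules. Let $\cC$ be a class of objects of type $\FP_n$, with $n\geq1$. Their main theorem \cite[Coroll.~2.12 and Thm.~2.13]{BOPP} states that $\cC^{\perp_1}$ is a torsion class exactly when $\pd(\cC)\leq1$, and that it is then $1$-tilting, provided ${}^{\perp_1}(\cC^{\perp_1})$ contains a generator. Their proof draws on three separate tools:
\begin{itemize}
\item the purity of the embedding of a coproduct in the product, for closure under coproducts;
\item the local presentability of $\cG$, to replace $\cC$ by a set;
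\item the existence of special preenvelopes for a cotorsion pair cogenerated by a set, to produce the tilting object.
\end{itemize}
The third tool, quoted without proof, carries most of the weight. It is the categorical form of the theorem of Eklof and Trlifaj \cite{ET}, and is proved by transfinite induction.

The aim of this article is to prove the same theorem with none of these tools (see Theorem~\ref{thm:tilting}). Suppose that $X/M$ is finitely presented and that $M$ is a directed union of subobjects $M_i$. Then one of the projections $X/M_i\to X/M$ splits, so the extension $X$ is already defined over $M_i$. We use this observation twice. Applied to finite subcoproducts, it gives closure under coproducts. Applied to a countable chain of universal extensions, it shows that the union of the chain lies in $\cC^{\perp_1}$. The usual reason for a small object argument to stop at $\omega$ is that the syzygies of the objects in $\cC$ are finitely generated, which may fail in $\cG$. Our argument uses only the finiteness of those objects themselves.

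The second main theorem of that paper \cite[Thm.~3.14]{BOPP} concerns the Tor-orthogonal class ${}^\top\cC$. There the cotilting object is supplied by the existence theorem \cite[Prop.~5.7]{PS}, after a proof that $\Tor_1$ commutes with products. We need neither step, because the character module of the tilting object is the required cotilting object (see Theorem~\ref{thm:cotilting}).

The individual ideas have a history, and our contribution is the short route through them in an arbitrary Grothendieck category. The good behaviour of FP-injective modules under directed unions goes back to Stenstr\"om \cite{Ste70}. Categorical versions, under hypotheses on the generators, appear in \cite{BZ} and \cite[Lem.~B.1]{Sto}. Universal extensions entered tilting theory with Bongartz \cite{Bon}, and are developed for abelian categories in \cite{PSV}. Iterating them is the method of \cite{ET}, and our construction of a retraction is the countable case of Eklof's lemma \cite{Ekl}. Tilting modules with a filtration of length $\omega$ were built explicitly by Fuchs and Salce \cite{FS} over domains, and by Hrbek \cite{Hrb} over commutative rings. The passage from a special preenvelope of a generator to a tilting object is that of \cite{ATT,AHHT,BOPP}. Finally, obtaining a cotilting module as the dual of a tilting module is classical for rings with identity \cite{AHHT}.

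\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tilting} contains the whole proof of the main theorem, and Section~\ref{sec:cotilting} deduces its flat counterpart. The standard character formulas needed in Section~\ref{sec:cotilting}, and only there, are proved in the appendix. No result of \cite{BOPP} is used.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Grothendieck categories}

We work in a Grothendieck category $\cG$ and use its basic properties, for which we refer to \cite{Ste75}. There are enough injectives, the subobjects of an object form a set, and direct limits are exact. In particular, a chain of monomorphisms embeds in its direct limit, a directed union is the direct limit of its terms, and inverse images commute with directed unions.

\subsection{Orthogonal classes}\label{orthogonal}

For a class $\cC$ of objects, put
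\begin{align*}
\cC^{\perp_1}&:=\{N\in\cG\mid \Ext^1(C,N)=0\text{ for all }C\in\cC\},\\
{}^{\perp_1}\cC&:=\{N\in\cG\mid \Ext^1(N,C)=0\text{ for all }C\in\cC\}.
\end{align*}
Both classes are closed under extensions. The second is also closed under coproducts, since sections over the summands combine to a section over their coproduct. The notation $\pd(\cC)\leq1$ means that $\Ext^2(C,-)=0$ for all $C\in\cC$. Recall that if $M\subseteq X$ and $\Ext^1(X/M,N)=0$, then every morphism $M\to N$ extends to $X$.

\subsection{Objects of finite type}

Let $n\geq1$. Following \cite{BGP}, $\FP_n(\cG)$ is the class of objects $C$ such that $\Ext^i(C,-)$ preserves direct limits for $0\leq i<n$. These objects are said to be \emph{of type $\FP_n$}. All of them are \emph{finitely presented}, that is, $\Hom(C,-)$ preserves direct limits. The class of \emph{$\FP_n$-injective} objects is $\mathcal{I}_n(\cG):=\FP_n(\cG)^{\perp_1}$.

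\subsection{Torsion and tilting classes}\label{torsion}

By \cite[Thm.~2.3]{Dic}, the torsion classes are the nonempty classes closed under extensions, coproducts and quotients. Dually, the torsion-free classes are those closed under extensions, products and subobjects.

We write $\Gen(T)$ for the class of quotients of coproducts $T^{(S)}$, and $\Cogen(Q)$ for the class of subobjects of products $Q^S$. A class is \emph{$1$-tilting} if it equals $\Gen(T)=T^{\perp_1}$ for some $T$, and \emph{$1$-cotilting} if it equals $\Cogen(Q)={}^{\perp_1}Q$ for some $Q$. By the closure properties just listed, $1$-tilting classes are torsion classes and $1$-cotilting classes are torsion-free classes.

\section{Tilting classes obtained from finitely presented objects}\label{sec:tilting}

We start with the observation announced in the introduction.

\subsection{Lemma}\label{lem:union}
Let $C$ be finitely presented, and let $M$ be a directed union of subobjects $M_i$. Then each element of $\Ext^1(C,M)$ comes from $\Ext^1(C,M_i)$ for some $i$.

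\begin{proof}
Take an extension $0\to M\to X\to C\to0$. Since $C=\varinjlim X/M_i$, the identity of $C$ lifts to some $s\colon C\to X/M_i$. Pull back $0\to M_i\to X\to X/M_i\to0$ along $s$. The result maps to the given extension by the inclusion $M_i\subseteq M$ on the left and by $\id_C$ on the right, as required.
\end{proof}

The next lemma is the usual construction of a universal extension.

\subsection{Lemma}\label{lem:universal}
Let $\cC$ be a class of finitely presented objects. Every object $M$ embeds in an object $M'$ such that $M'/M$ is a coproduct of objects of $\cC$, and $\Ext^1(C,M)\to\Ext^1(C,M')$ is zero for all $C\in\cC$.

\begin{proof}
Let $G$ be a generator. Each $C\in\cC$ is the directed union of the images of the morphisms $G^m\to C$, $m\geq1$, and $\id_C$ factors through one of these images. So $C$ is a quotient of some $G^m$, and we may assume that $\cC$ is a set.

Embed $M$ in an injective object $E$, and let $D:=\bigoplus_{C\in\cC}C^{(\Hom(C,E/M))}$. Pulling back $E\to E/M$ along the evaluation morphism $D\to E/M$ gives an exact sequence $0\to M\to M'\to D\to0$. For $C\in\cC$, its connecting map is the composite of the two surjections
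\[
\Hom(C,D)\longrightarrow\Hom(C,E/M)\longrightarrow\Ext^1(C,M).
\]
Hence the next map in the long exact sequence, $\Ext^1(C,M)\to\Ext^1(C,M')$, is zero.
\end{proof}

These two lemmas suffice for the main theorem, which combines \cite[Coroll.~2.12 and Thm.~2.13]{BOPP}.

\subsection{Theorem}\label{thm:tilting}
Let $n\geq1$ and $\cC\subseteq\FP_n(\cG)$, and consider the conditions:
\begin{enumerate}[(i)]
\item $\cC^{\perp_1}$ is a $1$-tilting class.
\item $\cC^{\perp_1}$ is a torsion class.
\item $\cC^{\perp_1}$ is closed under quotients.
\item $\pd(\cC)\leq1$.
\end{enumerate}
Conditions (ii), (iii) and (iv) are always equivalent, and they follow from (i). All four are equivalent when some generator of $\cG$ lies in ${}^{\perp_1}(\cC^{\perp_1})$.

\begin{proof}
Write $\cT:=\cC^{\perp_1}$. The implications (i $\Rightarrow$ ii $\Rightarrow$ iii) were noted in \ref{torsion}.

\smallskip
(iii $\Leftrightarrow$ iv) Let $C\in\cC$. Whenever $M\subseteq N\in\cT$, there is an exact sequence
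\[
0\to\Ext^1(C,N/M)\to\Ext^2(C,M)\to\Ext^2(C,N).
\]
Thus (iv) implies (iii). Taking $M$ arbitrary and $N$ injective gives the converse.

\smallskip
(iii $\Rightarrow$ ii) A coproduct of objects of $\cT$ is the directed union of its finite subcoproducts. These lie in $\cT$, so the coproduct does too, by Lemma~\ref{lem:union}. As $\cT$ is closed under extensions and quotients, it is a torsion class.

\smallskip
(ii $\Rightarrow$ i) Let $G\in{}^{\perp_1}\cT$ be a generator. Using Lemma~\ref{lem:universal}, put
\[
G_0:=G,\qquad G_{k+1}:=(G_k)',\qquad B:=\bigcup_{k\geq0}G_k,\qquad T:=B\oplus B/G.
\]
We prove the three inclusions $\Gen(T)\subseteq\cT\subseteq T^{\perp_1}\subseteq\Gen(T)$.

\emph{First inclusion.} Let $C\in\cC$. By Lemma~\ref{lem:union}, each element of $\Ext^1(C,B)$ comes from some $\Ext^1(C,G_k)$, and this group maps to zero in $\Ext^1(C,G_{k+1})$. So $B\in\cT$. Since $\cT$ is a torsion class, $\Gen(T)=\Gen(B)\subseteq\cT$.

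\emph{Second inclusion.} Let $N\in\cT$, and take an extension $0\to N\to X\to B/G\to0$. The inverse images $X_k$ of the subobjects $G_k/G$ form a chain with $X_0=N$ and union $X$. Each quotient $X_{k+1}/X_k\cong G_{k+1}/G_k$ is a coproduct of objects of $\cC$, so it lies in ${}^{\perp_1}\cT$. Therefore $\id_N$ extends successively to $X_1,X_2,\dots$, and hence to a retraction $X\to N$. This shows that $\Ext^1(B/G,N)=0$. Since $\Ext^1(G,N)=0$, we also have $\Ext^1(B,N)=0$. Thus $N\in T^{\perp_1}$.

\emph{Third inclusion.} Let $N\in T^{\perp_1}$, and choose an epimorphism $G^{(S)}\to N$. Since $\Ext^1(B/G,N)=0$, each of its components extends to $B$. The resulting morphism $B^{(S)}\to N$ is an epimorphism, so $N\in\Gen(T)$.
\end{proof}

\subsection{Corollary}\label{cor:injective}
For $n\geq1$, the class $\mathcal{I}_n(\cG)$ is a torsion class precisely when $\pd(\FP_n(\cG))\leq1$. These conditions are equivalent to $\mathcal{I}_n(\cG)$ being $1$-tilting whenever ${}^{\perp_1}\mathcal{I}_n(\cG)$ contains a generating set. In particular, this is so if $\cG$ has a generating set consisting of projective objects or of objects of type $\FP_n$.

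\begin{proof}
Take $\cC=\FP_n(\cG)$ in Theorem~\ref{thm:tilting}. By \ref{orthogonal}, the coproduct of the generating set is a generator in ${}^{\perp_1}\mathcal{I}_n(\cG)$.
\end{proof}

\subsection{Remark}
The hypothesis on the generator cannot be removed from Theorem~\ref{thm:tilting}. For $\cC=\{0\}$ we have $\cC^{\perp_1}=\cG$, which is $1$-tilting only if $\cG$ has a projective generator.

\section{Cotilting classes obtained by character duality}\label{sec:cotilting}

\subsection{Setup}\label{setup}
We recall the setting of the second theorem. Assume that $\cG$ has a generating set $\{P_i\}_{i\in I}$ of small projective objects, and let $A:=\bigoplus_{i,j}\Hom(P_i,P_j)$. This is a ring with enough idempotents (see \ref{modules}). By theorems of Freyd and Gabriel (see \cite[Thm.~3.1]{Mit} and \cite[p.~347, Prop.~2]{Gab}), the functor $\Theta:=\bigoplus_i\Hom(P_i,-)$ is an equivalence from $\cG$ to the category $A^{\op}\Mod$ of unital right $A$-modules.

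For a class $\cC$ of unital left $A$-modules, put
\[
{}^\top\cC:=\{N\in\cG\mid\Tor_1^A(\Theta(N),C)=0\text{ for all }C\in\cC\}.
\]
We abbreviate $\FP_n(A\Mod)$ and $\mathcal{I}_n(A\Mod)$ to $\FP_n(A)$ and $\mathcal{I}_n(A)$. The class of \emph{$\FP_n$-flat} objects is $\mathcal{F}_n(\cG):={}^\top\FP_n(A)$. From now on we identify $\cG$ with $A^{\op}\Mod$ through $\Theta$, and write $(-)^+$ for the character module of \ref{modules}.

The following is \cite[Thm.~3.14]{BOPP}.

\subsection{Theorem}\label{thm:cotilting}
For $n\geq2$ and $\cC\subseteq\FP_n(A)$, these seven conditions are equivalent:
\begin{enumerate}[(i)]
\item ${}^\top\cC$ is closed under subobjects.
\item ${}^\top\cC$ is a torsion-free class in $\cG$.
\item ${}^\top\cC$ is a $1$-cotilting class in $\cG$.
\item $\cC^{\perp_1}$ is closed under quotients.
\item $\pd(\cC)\leq1$.
\item $\cC^{\perp_1}$ is a torsion class in $A\Mod$.
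\item $\cC^{\perp_1}$ is a $1$-tilting class in $A\Mod$.
\end{enumerate}
In particular, $\mathcal{F}_n(\cG)$ is a torsion-free class exactly when $\pd(\FP_n(A))\leq1$, and exactly when $\mathcal{I}_n(A)$ is a torsion class.

\begin{proof}
The category $A\Mod$ has a projective generator, so (iv)--(vii) are equivalent by Theorem~\ref{thm:tilting}. The implications (iii $\Rightarrow$ ii $\Rightarrow$ i) were noted in \ref{torsion}. For a right module $N$ and a left module $M$, Lemma~\ref{lem:character} gives
\begin{equation}\label{eq:dual}
N\in{}^\top\cC\iff N^+\in\cC^{\perp_1},
\qquad
M\in\cC^{\perp_1}\iff M^+\in{}^\top\cC.
\end{equation}

(i $\Rightarrow$ iv) We argue as in \cite{BPa,BOPP}. If $L$ is a quotient of $M\in\cC^{\perp_1}$, then $L^+\subseteq M^+\in{}^\top\cC$. So $L^+\in{}^\top\cC$, and $L\in\cC^{\perp_1}$ by \eqref{eq:dual}.

\smallskip
(vii $\Rightarrow$ iii) Let $\cC^{\perp_1}=\Gen(T)=T^{\perp_1}$, and put $Q:=T^+$. By \eqref{eq:dual} and Lemma~\ref{lem:character}(ii),
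\[
N\in{}^\top\cC\iff\Ext^1(T,N^+)=0\iff\Ext^1(N,Q)=0.
\]
Thus ${}^\top\cC={}^{\perp_1}Q$. If $N\in{}^\top\cC$, then $N^+$ is a quotient of some $T^{(S)}$, whence
\[
N\subseteq N^{++}\subseteq(T^{(S)})^+\cong Q^S.
\]
Conversely, if $N\subseteq Q^S$, then $N^+$ is a quotient of $(T^{(S)})^{++}$. The latter module lies in $\cC^{\perp_1}=\Gen(T)$, by two applications of \eqref{eq:dual}. Hence $N^+\in\cC^{\perp_1}$, that is, $N\in{}^\top\cC$. So ${}^\top\cC=\Cogen(Q)$ as well.
\end{proof}

\subsection{Remark}
The proof works for any ring with enough idempotents, and so for $A^{\op}$. This gives the left--right symmetric statement \cite[Thm.~3.15]{BOPP}, for classes contained in $\FP_n(\cG)$.

\appendix

\section{Character modules}

The formulas below are standard for rings with identity (compare \cite{BPe}), and appear for rings with enough idempotents in the appendix of \cite{BOPP}. We prove them to keep the article self-contained.

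\subsection{Unital modules}\label{modules}
Let $A$ be a ring with enough idempotents: there are orthogonal idempotents $e_i$ with $A=\bigoplus_ie_iA=\bigoplus_iAe_i$. All modules are unital, so that $M=\bigoplus_ie_iM$ for a left module and $N=\bigoplus_iNe_i$ for a right module. Products are taken in the categories of unital modules. We have $\Hom_A(Ae_i,M)\cong e_iM$ and $N\otimes_AAe_i\cong Ne_i$. So the $Ae_i$ are finitely generated projective generators, and they are flat. The same holds on the right, and $\Tor$ may be computed in either variable.

For an abelian group $X$, write $X^\vee:=\Hom_\Z(X,\Q/\Z)$. The \emph{character module} of $M$ is the right module
\[
M^+:=\bigoplus_i(e_iM)^\vee\subseteq M^\vee,\qquad(\varphi a)(m):=\varphi(am).
\]
The left module $N^+$ is defined symmetrically. Looking at each component, we see that $(-)^+$ is exact and that the evaluation map $N\to N^{++}$ is injective.

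\subsection{Lemma}\label{lem:character}
For a left module $M$, a right module $N$ and a set $S$, there are isomorphisms:
\begin{enumerate}[(i)]
\item $(M^{(S)})^+\cong(M^+)^S$.
\item $\Ext^1(N,M^+)\cong\Tor_1^A(N,M)^\vee\cong\Ext^1(M,N^+)$.
\item $\Tor_1^A(M^+,C)\cong\Ext^1(C,M)^\vee$, for every $C\in\FP_2(A)$.
\end{enumerate}

\begin{proof}
There are natural isomorphisms
\[
\Hom_A(N,M^+)\cong(N\otimes_AM)^\vee\cong\Hom_A(M,N^+),
\]
since each group consists of the balanced biadditive maps $N\times M\to\Q/\Z$. They show that $(-)^+$ turns coproducts into products, which gives (i). For (ii), replace $N$ in the first isomorphism, and $M$ in the second, by a projective resolution and take homology.

For (iii), recall that in a category with finitely generated generators, a finitely presented object is finitely generated, and every epimorphism onto it from a finitely generated object has finitely generated kernel \cite[Prop.~V.3.4]{Ste75}. Write $C=P_0/K$, with $P_0$ a finite coproduct of modules $Ae_i$. The exact sequence of functors
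\[
0\to\Hom_A(C,-)\to\Hom_A(P_0,-)\to\Hom_A(K,-)\to\Ext^1(C,-)\to0
\]
shows that $K$ is finitely presented. So there is an exact sequence $P_2\to P_1\to P_0\to C\to0$ in which every $P_k$ is a finite coproduct of modules $Ae_i$. The natural map
\[
M^+\otimes_AP\longrightarrow\Hom_A(P,M)^\vee,\qquad\varphi\otimes x\longmapsto\bigl(f\mapsto\varphi(f(x))\bigr),
\]
is bijective for $P=Ae_i$, where both sides are $(e_iM)^\vee$. Hence it is bijective for $P_0$, $P_1$ and $P_2$. Taking homology at $P_1$ gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHT} L. Angeleri H\"ugel, D. Herbera and J. Trlifaj, \emph{Tilting modules and Gorenstein rings}, Forum Math. 18 (2006), 211--229.

\bibitem{ATT} L. Angeleri H\"ugel, A. Tonolo and J. Trlifaj, \emph{Tilting preenvelopes and cotilting precovers}, Algebr. Represent. Theory 4 (2001), 155--170.

\bibitem{Bon} K. Bongartz, \emph{Tilted algebras}, in: Representations of Algebras, Lecture Notes in Math. 903, Springer, 1981, 26--38.

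\bibitem{BGP} D. Bravo, J. Gillespie and M. A. P\'erez, \emph{Locally type $\FP_n$ and $n$-coherent categories}, arXiv:1908.10987.

\bibitem{BOPP} D. Bravo, S. Odaba\c{s}\i, C. E. Parra and M. A. P\'erez, \emph{Torsion and torsion-free classes from objects of finite type in Grothendieck categories}, arXiv:2201.02224. Numbering refers to the version of January 2022.

\bibitem{BPa} D. Bravo and C. E. Parra, \emph{Torsion pairs over $n$-hereditary rings}, arXiv:1705.03840.

\bibitem{BPe} D. Bravo and M. A. P\'erez, \emph{Finiteness conditions and cotorsion pairs}, arXiv:1510.08966.

\bibitem{BZ} S. Breaz and J. \v{Z}emli\v{c}ka, \emph{The defect functor of a homomorphism and direct unions}, arXiv:1408.2016.

\bibitem{Dic} S. E. Dickson, \emph{A torsion theory for Abelian categories}, Trans. Amer. Math. Soc. 121 (1966), 223--235.

\bibitem{Ekl} P. C. Eklof, \emph{Homological algebra and set theory}, Trans. Amer. Math. Soc. 227 (1977), 207--225.

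\bibitem{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. 33 (2001), 41--51.

\bibitem{FS} L. Fuchs and L. Salce, \emph{$S$-divisible modules over domains}, Forum Math. 4 (1992), 383--394.

\bibitem{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{Hrb} M. Hrbek, \emph{One-tilting classes and modules over commutative rings}, arXiv:1507.02811.

\bibitem{Mit} B. Mitchell, \emph{Rings with several objects}, Adv. Math. 8 (1972), 1--161.

\bibitem{PS} C. E. Parra and M. Saor\'{\i}n, \emph{Direct limits in the heart of a t-structure: the case of a torsion pair}, J. Pure Appl. Algebra 219 (2015), 4117--4143.

\bibitem{PSV} C. E. Parra, M. Saor\'{\i}n and S. Virili, \emph{Tilting preenvelopes and cotilting precovers in general Abelian categories}, arXiv:2103.14159.

\bibitem{Ste70} B. Stenstr\"om, \emph{Coherent rings and FP-injective modules}, J. London Math. Soc. (2) 2 (1970), 323--329.

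\bibitem{Ste75} B. Stenstr\"om, \emph{Rings of Quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

\bibitem{Sto} J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On purity and applications to coderived and singularity categories}, arXiv:1412.1615.

\end{thebibliography}

\end{document}
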